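# Exact correspondence between quasinormal modes and grey-body factors of Schwarzschild–Tangherlini black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact correspondence between the quasinormal modes and grey-body factors of Schwarzschild–Tangherlini black holes. The grey-body factor is expressed as an absolutely convergent product over the quasinormal frequencies on all sheets of the frequency plane, with no branch-cut integral and no WKB approximation. The formula holds for every dimension $D\ge4$, every multipole $l\ge2$, every real frequency, and every type of gravitational perturbation. It therefore covers the $l=2$ scalar perturbations in $D\ge7$, for which the known correspondence fails. We also give a closed formula that uses only the first $N$ ordinary quasinormal modes, and prove that its error at large $l$ is $O(l^{1-2N})$. For $N=2$ it reproduces the existing correspondence. Each further overtone gains two orders, and a number of overtones proportional to $l$ gives an exponentially small error.

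## 1. Introduction

A perturbed black hole rings at a discrete set of complex frequencies, its quasinormal modes. It also absorbs a frequency-dependent fraction of any incident wave. This fraction is the grey-body factor, and it shapes the Hawking spectrum. Both quantities come from one radial equation, so it is natural to ask whether the first determines the second.

Konoplya and Zhidenko [1] gave an approximate answer. Using the WKB method [2], they expressed the grey-body factor through the fundamental mode and the first overtone, up to a formal remainder $O(l^{-3})$. They also noted that higher orders should involve further overtones. Han and Gwak [3] verified this formula numerically for the three types of gravitational perturbations in five dimensions, with $l=2,3,4$. They later found that it fails for $l=2$ scalar perturbations in $D\ge7$, where the potential has several barriers [4], and they found related failures for charged black holes [5]. The two-mode formula is the form of the correspondence in current use [6]. Its eikonal limit has recently been interpreted in terms of the photon ring [7].

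Exact relations are known in other settings. For potentials of finite range, Hadamard's theorem factorizes the Jost function over its zeros [8], and there are similar products for anti-de Sitter black holes [9]. In asymptotically flat spacetime, this argument is obstructed by the logarithmic branch point at zero frequency [10]. Quasinormal modes behind the associated cut have been found for the Schwarzschild black hole [11]. Christiansen [12] used resonances on all sheets to prove rigidity theorems for compactly supported potentials in even dimensions. We are not aware of an exact formula for the grey-body factor of an asymptotically flat black hole in terms of its quasinormal frequencies.

This study obtains such a formula by factorizing the Jost function on the whole Riemann surface of the logarithm. For $D\ge5$, the result is

$$
\Gamma(\Omega)=\mathcal N\,\Omega^{2l+D-3}\sinh\frac{\pi\Omega}{\kappa}\,\prod_j\left|P\!\left(\ln\frac{\omega_j}{\Omega}\right)\right|^{-2}.
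\tag{1.1}
$$

Here $\kappa$ is the surface gravity, $P$ is an explicit function independent of the black hole, and $\mathcal N$ is fixed by $\Gamma(\infty)=1$. The frequencies $\omega_j$ run over all sheets. Since usually only the ordinary low overtones are available, we also derive an $N$-mode formula, Eq. (5.8), with the error bound (5.10).

Section 2 fixes the background. Section 3 defines the quasinormal modes on all sheets and bounds their distribution. Section 4 derives the exact correspondence, and Section 5 derives the $N$-mode correspondence. Section 6 gives the conclusions. We set the horizon radius to one and take the time dependence $e^{-i\omega t}$.

## 2. Schwarzschild–Tangherlini black hole in $D$ dimensions

With $d=D-2\ge2$, the metric is

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_d^2,\qquad f=1-\xi,\qquad \xi=r^{1-d}.
\tag{2.1}
$$

The surface gravity is $\kappa=(d-1)/2$. We write the tortoise coordinate as $x=\int dr/f$, normalized at large $r$ by

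$$
x=r+\mu\ln r+O(r^{-1}),\qquad \mu=\begin{cases}1,&D=4,\\0,&D\ge5.\end{cases}
\tag{2.2}
$$

Near the horizon, $r$ is a holomorphic function of $e^{2\kappa x}$. A prime on a radial function denotes $d/dx$, and $W(u,h)=uh'-u'h$ is the Wronskian.

## 3. Quasinormal modes of gravitational perturbations

The master equation of Kodama and Ishibashi [13] is

$$
\Psi''+(\omega^2-V)\Psi=0.
\tag{3.1}
$$

For $l\ge2$, put $L=l+\frac{d-1}{2}$, $m=(l-1)(l+d)$, and $H=m+\frac{d(d+1)}2\xi$. The tensor, vector, and scalar potentials are

$$
V_T=\frac f{r^2}\Big(L^2-\frac14+\frac{d^2}4\xi\Big),\quad
V_V=\frac f{r^2}\Big(L^2-\frac14-\frac{3d^2}4\xi\Big),\quad
V_S=\frac{fQ}{16r^2H^2},
\tag{3.2}
$$

where

$$
\begin{aligned}
Q={}&d^4(d+1)^2\xi^3+d(d+1)\big[4(2d^2-3d+4)m+d(d-2)(d-4)(d+1)\big]\xi^2\\
&-12dm\big[(d-4)m+d(d+1)(d-2)\big]\xi+16m^3+4d(d+2)m^2 .
\end{aligned}
$$

The tensor type requires $D\ge5$. Each potential is rational in $r$ and satisfies $r^2V=L^2-\frac14+O(1/r)$. In Sections 3 and 4, constants $C$ may depend on $D$, $l$, and the type.

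**Static solutions.** At $\omega=0$, let $h_0$ be the solution tending to $1$ at the horizon, and let $u_0\sim x^{1/2-L}$ be the solution decaying at infinity. We need

$$
W(u_0,h_0)\neq0.
\tag{3.3}
$$

This follows from the deformation used in the stability proof of Ref. [14]. For the three types, take $g=1$, $g=r^{-d/2}$, and $g=r^{1/2-L}/H$, respectively. Direct substitution shows that $\tilde V=V-g''/g$ equals

$$
V_T,\qquad \frac{mf}{r^2},\qquad
\frac{l f\xi}{r^2H}\Big[(l-1)\big(l^2+(3d-2)l+(d-1)^2\big)+\frac{d(d+1)}2\,l\xi\Big],
$$

all of which are positive. The function $w=W(g,h_0)$ vanishes at the horizon and obeys $w'=\tilde Vgh_0$ and $(h_0/g)'=w/g^2$. Hence $h_0$ stays positive, and $w$ is positive and increasing. If $h_0$ were proportional to $u_0$, then $w$ would tend to zero at infinity. This proves Eq. (3.3).

We now parametrize the frequency by

$$
s=-i\omega=e^\theta,\qquad \theta=\sigma+i\tau,\qquad \langle\theta\rangle=1+|\theta|.
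$$

The usual frequency plane, cut along the negative imaginary axis, is the strip $|\tau|<\pi$. The other sheets are its translates by multiples of $2\pi i$.

**The ingoing solution.** Near the horizon, write $V=\sum_{j\ge1}A_je^{2\kappa jx}$. The ingoing solution is

$$
h=e^{sx}\sum_{n\ge0}c_ne^{2\kappa nx},\qquad c_0=1,\qquad
4\kappa n(s+\kappa n)c_n=\sum_{j=1}^nA_jc_{n-j}.
\tag{3.4}
$$

Choose $z_0>0$ with $\sum|A_j|z_0^j\le\kappa^2$. Outside the discs $|s+\kappa n|<\kappa/4$, $n\ge1$, induction gives $|c_n|\le z_0^{-n}$.

The coefficients have at most simple poles, located at the centers of these discs. They are removed by setting $\hat h=h/\Gamma_E(1+s/\kappa)$, where $\Gamma_E$ is Euler's gamma function. The maximum principle then extends the convergence and the bounds into the discs, so $\hat h$ is entire in $s$. Stirling's formula and Gronwall's inequality give, at any fixed real $x$,

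$$
\ln(|\hat h|+|\hat h'|)\le C(1+|s|)\ln(2+|s|).
\tag{3.5}
$$

**The outgoing solution.** Fix $R$ so large that $|f-1|\le\frac12$ and $|V/f|\le C|r|^{-2}$ for complex $|r|\ge R$. On the universal cover of this region, define $u=e^{-sx}y$ by

$$
y(r)=1+\int_r^\infty\frac{1-e^{-2s[x(\tilde r)-x(r)]}}{2s}\,\frac{V(\tilde r)}{f(\tilde r)}\,y(\tilde r)\,d\tilde r .
\tag{3.6}
$$

The integral runs along a ray with $|\arg r+\tau|\le\pi/4$, on which $\mathrm{Re}(sx)$ increases. The iteration converges and gives

$$
|y-1|\le e^{C/|sr|}-1,\qquad |y'|\le C|r|^{-1}e^{C/|sr|}.
$$

By Cauchy's theorem, different rays define the same solution. Thus $u$ is entire in $\theta$. For $|\tau|\le\pi/2$ the real axis is also an admissible path, so $u$ is the continuation of the usual outgoing solution $u\sim e^{i\omega x}$.

To bound $u$ on all sheets, put $\Lambda=1+|s|$ and $Y=(u,\,ru'/\Lambda)$. At $r_1=R(1+1/|s|)e^{-i\tau}$, the estimates above give $\ln|Y|\le C\Lambda\langle\theta\rangle$. Move radially from $r_1$ to the circle $|r|=R$, and then along that circle to $\arg r=0$. On this path,

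$$
\frac{dY}{d\ln r}=\begin{pmatrix}0&\Lambda/f\\ r^2(s^2+V)/(\Lambda f)&1\end{pmatrix}Y.
$$

The matrix has norm at most $C\Lambda$, because $|sr|\le R\Lambda$. The length of the path in the variable $\ln r$ is $\ln(1+1/|s|)+|\tau|\le C\langle\theta\rangle$. Gronwall's inequality therefore gives $\ln|Y|\le C\Lambda\langle\theta\rangle$ at $r=R$.

We normalize the solution as $\tilde u=s^{L-1/2}e^{-\mu s\theta}u$, and write $U(\theta)=(\tilde u,\tilde u')|_{r=R}$. Then

$$
\ln|U(\theta)|\le C\langle\theta\rangle(1+e^\sigma).
\tag{3.7}
$$

**The spectrum.** Define

$$
E(\theta)=W(\tilde u,\hat h).
\tag{3.8}
$$

This function is entire and is real for real $\theta$. By Eqs. (3.5) and (3.7),

$$
\ln|E(\theta)|\le C\langle\theta\rangle(1+e^\sigma).
\tag{3.9}
$$

We denote its zeros, repeated according to multiplicity, by $\theta_j=\sigma_j+i\tau_j$. The quasinormal frequencies are $\omega_j=ie^{\theta_j}$, each with its sheet specified by $\ln\omega_j=\theta_j+i\pi/2$.

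These are exactly the frequencies at which the outgoing solution is regular on the future horizon, meaning that $e^{-sx}u$ is analytic at $r=1$. This also holds at $s=-n\kappa$, where $\hat h$ either spans the regular solutions or vanishes because all solutions are regular. The zeros with $|\tau_j|<\pi$ are the ordinary quasinormal modes.

**Low frequencies on all sheets.** We first take $s\downarrow0$ along the real axis. Let $K=\sqrt{2sx/\pi}\,K_L(sx)$, where $K_L$ is the modified Bessel function. Let $V_r=V-(L^2-\frac14)x^{-2}=O(x^{-3}\ln x)$. For large $x$,

$$
\frac uK(x)=1+\int_x^\infty\Big[K(\tilde x)^2\int_x^{\tilde x}K^{-2}\Big]V_r(\tilde x)\,\frac uK(\tilde x)\,d\tilde x .
$$

Since $K$ is positive and decreasing, the bracket lies between $0$ and $\tilde x-x$. Dominated convergence in the iteration then gives $\tilde u\to c\,u_0$ with $c>0$. In particular, $U$ has a finite nonzero limit.

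We extend this to the other sheets using the monodromy around infinity. Eqs. (2.2) and (3.6) imply

$$
\tilde u(\theta+2\pi i,r)=e^{2\pi i(L-1/2)}\,\tilde u(\theta,re^{2\pi i}).
$$

Thus $U(\theta+2\pi i)=\mathsf M\,U(\theta)$, where $\mathsf M$ is $e^{2\pi i(L-1/2)}$ times the transfer matrix around $|r|=R$. The matrix $\mathsf M$ is entire in $s^2$. Its determinant is one because $2L$ is an integer. At $s=0$, infinity is a regular singular point with behaviors $r^{1/2\pm L}$, so both eigenvalues of $\mathsf M$ equal one.

For small $|s|$, the matrix $\mathsf B=(2\pi i)^{-1}\ln\mathsf M$ is therefore traceless and holomorphic in $s^2$. Its value $\mathsf B_0$ at zero is nilpotent. With $\nu^2=-\det\mathsf B=O(s^2)$, we have

$$
e^{\theta\mathsf B}=\cosh\nu\theta+\frac{\sinh\nu\theta}{\nu}\,\mathsf B
=1+\theta\mathsf B_0+O(|s|^2\langle\theta\rangle^3)\qquad\text{for }|s\theta|\le1.
$$

The vector $v=e^{-\theta\mathsf B}U$ is single-valued in $s$. By Eq. (3.7), it has at most a pole at $s=0$. It is $O(|\ln s|)$ on the positive axis, so it is in fact holomorphic at zero. Writing $v=v_0+sv_1+O(s^2)$ gives

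$$
U=(1+\theta\mathsf B_0)(v_0+sv_1)+O(|s|^2\langle\theta\rangle^3).
\tag{3.10}
$$

The existence of the real limit shows that $\mathsf B_0v_0=0$, and that $v_0$ is the Cauchy data of $c\,u_0$. Since $\mathsf B_0$ is a nilpotent $2\times2$ matrix, its range lies in $\mathbb Cv_0$.

Next, take $\theta_\pm=\ln\Omega\pm i\pi/2$ with $\Omega>0$. The solutions $u(\theta_\pm)\sim e^{\mp i\Omega x}$ have a Wronskian of modulus $2\Omega$, so $\det(U(\theta_-),U(\theta_+))=O(\Omega^{2L})$. By Eq. (3.10), the same determinant equals $2i\Omega\det(v_0,v_1)+o(\Omega)$. Since $2L>1$, the vector $v_1$ is parallel to $v_0$, and hence $\mathsf B_0v_1=0$.

Taking the Wronskian with $\hat h$, we obtain

$$
E(\theta)=E_0\big[1+bs+O(|s|^2\langle\theta\rangle^3)\big]\qquad\text{for small }|s|\text{ and }|s\theta|\le1.
\tag{3.11}
$$

Here $E_0=c\,W(u_0,h_0)\ne0$ by Eq. (3.3), and $b$ is real. In particular, there is an $\epsilon>0$ such that every zero satisfies

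$$
e^{\sigma_j}\langle\theta_j\rangle^2\ge\epsilon .
\tag{3.12}
$$

**Distribution of the modes.** Set

$$
\Phi(\theta)=\ln|E(\theta)/E_0|-b\,\mathrm{Re}\,e^\theta,\qquad \Delta\Phi=2\pi\sum_j\delta_{\theta_j},
\tag{3.13}
$$

where $\Delta$ is the Laplacian in the $\theta$ plane. We show that

$$
\int_{|\theta'-\theta|<1}|\Phi|\,d^2\theta'+\#\{j:|\theta_j-\theta|<\tfrac12\}\le C\langle\theta\rangle^{10}\min(e^\sigma,e^{2\sigma}).
\tag{3.14}
$$

Take the real point $\theta_*=-A\langle\theta\rangle^2$, with a fixed $A\ge2$ so large that $|E(\theta_*)|\ge|E_0|/2$. Consider the disc centered at $\theta_*$ with radius $|\theta-\theta_*|+1$. It contains the unit disc about $\theta$ and has area $O(\langle\theta\rangle^4)$. It lies in $\mathrm{Re}\,\theta'\le\sigma+2$, because

$$
|\theta-\theta_*|\le\sigma-\theta_*+\frac{\tau^2}{2(\sigma-\theta_*)}\le\sigma-\theta_*+1 .
$$

On this disc, Eq. (3.9) gives $\ln|E|\le C\langle\theta\rangle^2(1+e^\sigma)$. The mean-value inequality for the subharmonic function $\ln|E|$ then yields

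$$
\int\big|\ln|E|\big|\le2\int\max(\ln|E|,0)-(\text{area})\ln|E(\theta_*)|\le C\langle\theta\rangle^6(1+e^\sigma).
$$

This bounds the integral in Eq. (3.14) whenever $e^\sigma\langle\theta\rangle^2\ge\epsilon$. In the remaining region, with $\epsilon$ small enough, Eq. (3.11) gives $|\Phi|\le Ce^{2\sigma}\langle\theta\rangle^3$ on the whole unit disc. Finally, testing $\Delta\Phi$ against a fixed bump function bounds the number of zeros by a constant times the integral. This proves Eq. (3.14).

## 4. Exact correspondence between quasinormal modes and grey-body factors

For a real frequency $\Omega>0$, we have $\theta=\ln\Omega-i\pi/2$. At infinity, the ingoing solution $h$ contains the incident wave $e^{-i\Omega x}$ with amplitude

$$
a=\frac{W(u,h)}{2s}=\frac12\,s^{-L-1/2}e^{\mu s\theta}\,\Gamma_E(1+s/\kappa)\,E(\theta).
\tag{4.1}
$$

The grey-body factor is $\Gamma(\Omega)=|a|^{-2}$, so it remains to reconstruct $E$ from its zeros. The bound (3.9) allows infinite order in $\theta$, and Hadamard's theorem does not apply. We instead use an elementary factor adapted to Eq. (3.14).

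Choose any smooth real function $\phi$ supported in $[1,2]$ with $\int\phi=1$. One example is a multiple of $\exp[-1/((t-1)(2-t))]$. Define

$$
G(w)=\int_1^2\phi(t)e^{-tw}dt,\qquad
P(w)=\exp\Big[-\int_0^\infty\frac{G(w+v)}{w+v}\,dv\Big].
\tag{4.2}
$$

The second expression is initially defined for $w\notin(-\infty,0]$. Since $P'/P=G(w)/w$ and $G(0)=1$, it extends to an entire function whose only zero is a simple zero at $w=0$.

Integration by parts gives, for every $M$,

$$
|G(w)|+|G'(w)|\le C_M\langle w\rangle^{-M}\max(e^{-\mathrm{Re}\,w},e^{-2\,\mathrm{Re}\,w}).
\tag{4.3}
$$

The exponential weight here is the reciprocal of that in Eq. (3.14), which is the reason for choosing the interval $[1,2]$. Covering the plane with discs of radius $\frac12$, we find, for $M>12$,

$$
\sum_{\langle\theta_j\rangle\ge\rho}\langle\theta_j\rangle^{-M}\max(e^{-\sigma_j},e^{-2\sigma_j})\le C_M\,\rho^{12-M}.
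\tag{4.4}
$$

Fix $\theta$ with $E(\theta)\ne0$, and put $Z(\theta')=G(\theta'-\theta)/(\theta'-\theta)$. Let $\chi_\rho(\theta')=\chi(\theta'/\rho)$, where $\chi$ is a smooth compactly supported cutoff equal to one on the unit disc. The function $Z$ has a single pole with residue one, so $\Delta Z=4\pi\,\partial\delta_\theta$, where $\partial$ is the holomorphic derivative. Since $\Phi$ is smooth near $\theta$, we may pair Eq. (3.13) with $\chi_\rho Z$. For large $\rho$, this gives

$$
2\pi\sum_j\chi_\rho(\theta_j)Z(\theta_j)=-4\pi\,\partial\Phi(\theta)+\int\Phi\,\big(2\nabla\chi_\rho\cdot\nabla Z+Z\Delta\chi_\rho\big)\,d^2\theta'.
$$

By Eqs. (3.14) and (4.3), the last integral is $O(\rho^{12-M})$. The sum converges absolutely as $\rho\to\infty$ by Eq. (4.4). Therefore,

$$
\frac{d}{d\theta}\ln E(\theta)-be^\theta=-\sum_j\frac{G(\theta_j-\theta)}{\theta_j-\theta}.
\tag{4.5}
$$

We integrate this identity using $\Pi(\theta)=\prod_jP(\theta_j-\theta)$. Eq. (3.12) implies $-\sigma_j\le2\ln\langle\theta_j\rangle+C$, and hence $1+|\tau_j|+\max(\sigma_j,0)\ge C^{-1}\langle\theta_j\rangle$. Let $\theta$ lie in a fixed half-strip $\sigma\le A$, $|\tau|\le A$. For all but finitely many $j$, the integration ray in Eq. (4.2) then stays at distance at least $C^{-1}\langle\theta_j\rangle$ from the origin, so

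$$
|\ln P(\theta_j-\theta)|\le C_M\,e^\sigma\langle\theta_j\rangle^{-M}\max(e^{-\sigma_j},e^{-2\sigma_j}).
\tag{4.6}
$$

The product therefore converges absolutely and locally uniformly. Each factor tends to one as $\theta\to-\infty$, and by Eq. (4.6) so does $\Pi$. Its logarithmic derivative is the right side of Eq. (4.5). Together with Eq. (3.11), this proves

$$
E(\theta)=E_0\,e^{bs}\prod_jP(\theta_j-\theta).
\tag{4.7}
$$

We now set $s=-i\Omega$. Because $b$ is real, $|e^{bs}|=1$, and this unknown constant drops out. We also have

$$
|e^{\mu s\theta}|^2=e^{-\pi\mu\Omega},\qquad
|\Gamma_E(1-i\Omega/\kappa)|^2=\frac{\pi\Omega/\kappa}{\sinh(\pi\Omega/\kappa)}.
$$

Substitution into Eq. (4.1) gives $\Gamma=4\kappa F/(\pi E_0^2)$, with $F$ defined below. Since $V$ is integrable in $x$, we have $\Gamma\to1$ as $\Omega\to\infty$. Hence $F$ has a finite positive limit, which fixes the normalization. We obtain the **exact correspondence**

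$$
\boxed{\;\Gamma(\Omega)=\frac{F(\Omega)}{F(\infty)},\qquad
F(\Omega)=\Omega^{2l+D-3}\,e^{\pi\mu\Omega}\sinh\frac{\pi\Omega}{\kappa}\,\prod_j\left|P\!\left(\ln\frac{\omega_j}{\Omega}\right)\right|^{-2}.\;}
\tag{4.8}
$$

It holds for all $\Omega>0$, $D\ge4$, $l\ge2$, and all perturbation types. The type enters only through the frequencies $\omega_j$, and no excitation factors are needed. In five dimensions, the prefactor is $\Omega^{2l+2}\sinh\pi\Omega$. By Eqs. (4.4) and (4.6), omitting the modes with $|\theta_j|>\rho$ changes $\ln F$ by $O(\rho^{-M})$ for every $M$, uniformly for bounded $\Omega$.

The number of potential barriers played no role in the derivation. We used only the rational form of $f$ and $V$, the simple horizon, the behavior at infinity, and Eq. (3.3). Thus, in the cases where Ref. [4] found a breakdown, the full spectrum still determines the grey-body factor.

The factor $P$ generalizes the usual Hadamard factor. Applying the argument for Eq. (4.7) to the function $1-e^{\theta-w}$ gives

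$$
\prod_{n\in\mathbb Z}P(w+2\pi in)=(1-e^{-w})\exp(e^{-w}).
$$

If every sheet carried the same zeros, Eq. (4.7) would therefore reduce to the genus-one product $E_0e^{bs}\prod(1-\omega/\omega_j)e^{\omega/\omega_j}$.

In the present problem, infinitely many sheets do carry modes. To see this, replace $\phi$ by $\phi+d\eta/dt$ in Eq. (4.5), with $\eta$ smooth and supported in $(1,2)$. The left side is unchanged, so

$$
\sum_j\int\eta(t)\,e^{-t(\theta_j-\theta)}dt=0 .
$$

Suppose that the $\tau_j$ were bounded. By Eq. (3.14), the series $\sum_je^{-t\theta_j}$ would be holomorphic for $\mathrm{Re}\,t>1$. It would vanish on $(1,2)$, and hence identically. The spectrum is not empty, since $F$ is bounded. Letting $t\to+\infty$, the finitely many terms with the smallest $\sigma_j$ would give a nonzero trigonometric sum tending to zero, which is impossible.

## 5. Correspondence with finitely many overtones

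We next consider large $l$ and use only ordinary quasinormal modes. We first show that the WKB exponent $i\mathcal K$ of Refs. [1–3] has an exact holomorphic counterpart, and then recover it by interpolation. The first step is a complex WKB argument of the kind developed by Olver [15] and applied to barrier tops by Ramond [16]. A related description of Schwarzschild overtones is given in Ref. [17]. In this section, all constants depend only on $D$.

**The exact exponent.** Write $V=L^2V_0+V_1$ with $V_0=f/r^2$. The function $V_0$ has a single nondegenerate maximum $\Omega_c^2$. We shift $x$ to place it at $x=0$, which leaves $a$ unchanged, and set $\lambda=\sqrt{-V_0''(0)/(2\Omega_c^2)}$.

For small $\epsilon_0$, the function $r(x)$ is holomorphic in the region $|\mathrm{Im}\,x|<\epsilon_0\langle\mathrm{Re}\,x\rangle$, with $\mathrm{Re}\,\xi>0$. This follows from the horizon expansion on the left, from Eq. (2.2) on the right, and from real analyticity in between. In this region,

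$$
|V_0|+|V_1|\le C\langle x\rangle^{-2}
$$

uniformly in $l$. For the scalar type, this uses $|H|\ge m$ and $Q-16mH^2=O(m^2)$.

Let $p_c=(\Omega_c^2-V_0)^{1/2}$ be the analytic branch that has the sign of $x$ on the real axis. After decreasing $\epsilon_0$, its only zero in the region is $x=0$, where $p_c'(0)=\lambda\Omega_c$. Consider the curve

$$
\gamma:\quad x(t)=t+i\epsilon_1\,\frac{t}{p_c(t)},\qquad t\in\mathbb R,
$$

which passes above the origin. Taylor expansion gives $\mathrm{Im}(p_c\,dx/dt)=\epsilon_1+O(\epsilon_1^2)$, uniformly in $t$. Fix a small $\epsilon_1>0$.

Put $\zeta=\omega^2/L^2$ and $z=\omega/L$, with $\mathrm{Re}\,z>0$. For $|\zeta-\Omega_c^2|\le2\delta$ and small $\delta$, let $p=(\zeta-V_0)^{1/2}$ be the branch close to $p_c$. On $\gamma$, it is bounded away from zero and tends to $\pm z$ as $t\to\pm\infty$. It also satisfies $\mathrm{Im}(p\,dx/dt)\ge\epsilon_1/2$.

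Define $S(x)=zx-\int_x^{+\infty}(p-z)\,d\tilde x$ along $\gamma$. Then $(z/p)^{1/2}e^{iLS}y$ solves Eq. (3.1) provided that

$$
y(x)=1+\int_x^{+\infty}\frac{e^{2iL[S(\tilde x)-S(x)]}-1}{2iL}\,
\left[\frac{V_1-p^{1/2}(p^{-1/2})''}{p}\,y\right](\tilde x)\,d\tilde x .
\tag{5.1}
$$

The exponential has modulus at most one, and the coefficient of $y$ in the bracket is $O(\langle\tilde x\rangle^{-2})$. Hence $y=1+O(L^{-1})$ on all of $\gamma$. At the left end it has a limit $y_\infty=1+O(L^{-1})$, which is holomorphic in $\zeta$.

For real $\omega$, Eq. (3.6) can be integrated along horizontal lines in the $x$ plane. Thus $u\sim e^{i\omega x}$ also at the right end of $\gamma$. This is the decaying solution there, so it coincides with the one just constructed. At the left end, we consequently have $u\sim\beta e^{-i\omega x}$, with

$$
\beta=-i\,y_\infty\,e^{-iLJ},\qquad
J=\lim\Big[\int_{x_-}^{x_+}p\,dx-z(x_++x_-)\Big],
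$$

where $x_\pm$ tend to the ends of $\gamma$.

The expansion (3.4) holds for all $\mathrm{Im}\,x$ when $\mathrm{Re}\,x$ is sufficiently negative, and $e^{-i\omega x}$ dominates $e^{i\omega x}$ at the left end of $\gamma$. Therefore, $\beta$ is also the coefficient in the real-axis behavior $u\sim ae^{i\omega x}+\beta e^{-i\omega x}$ at the horizon. Flux conservation gives $|a|^2=1+|\beta|^2$.

We continue this identity analytically. The quantity $\overline{J(\bar\zeta)}$ is the same integral along the reflected curve $\bar\gamma$. Hence $\overline{J(\bar\zeta)}-J(\zeta)=\oint p\,dx$, taken counterclockwise around a fixed loop enclosing the two turning points. We obtain

$$
a(\omega)\,\overline{a(\bar\omega)}=1+e^{2\pi k(\zeta)},\qquad
k=L\mathcal A(\zeta)+O(L^{-1}),\qquad \mathcal A=\frac i{2\pi}\oint p\,dx .
\tag{5.2}
$$

The function $k$ is holomorphic and is real for real $\zeta$, where $\Gamma=(1+e^{2\pi k})^{-1}$ holds exactly. The residue theorem gives

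$$
\mathcal A(\Omega_c^2)=0,\qquad \frac{d\mathcal A}{d\zeta}(\Omega_c^2)=-\frac1{2\lambda\Omega_c}.
\tag{5.3}
$$

**Its values at the overtones.** Decrease $\delta$ and take $l$ large. By Cauchy's estimate,

$$
\Big|\frac{2\lambda\Omega_c}{L}\frac{dk}{d\zeta}+1\Big|\le\frac12\qquad\text{on }\mathcal D=\{|\zeta-\Omega_c^2|\le\delta\}.
\tag{5.4}
$$

Thus $k$ is injective on $\mathcal D$, with

$$
|\zeta-\tilde\zeta|\le CL^{-1}|k(\zeta)-k(\tilde\zeta)|.
\tag{5.5}
$$

Moreover, $\mathrm{Im}\,k$ and $\mathrm{Im}\,\zeta$ have opposite signs. For some $c_1>0$, the image of the smaller disc $|\zeta-\Omega_c^2|\le\delta/2$ contains the disc $|k|\le c_1L$.

The amplitude $a$ has no zero with $\mathrm{Re}\,\omega>0$ and $\mathrm{Im}\,\omega\ge0$. On the real axis $|a|\ge1$, and a zero above it would give a nonreal eigenvalue of a self-adjoint operator. By Eq. (5.2), the quasinormal modes in $\mathcal D$ are therefore simple, and they are exactly the solutions of

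$$
k(\omega_n^2/L^2)=i\big(n+\tfrac12\big),\qquad n=0,1,2,\dots
\tag{5.6}
$$

They exist for $n+\frac12\le c_1L$. Eqs. (5.2) and (5.3) give

$$
\omega_n=L\Omega_c-i\big(n+\tfrac12\big)\lambda+O\big((n+1)^2/L\big),
\tag{5.7}
$$

so they are the usual fundamental mode and its overtones.

**The $N$-mode formula.** Each mode supplies two exact values of $k$, one at $\omega_n^2$ and the conjugate value at $\bar\omega_n^2$. Let $k_N$ be the polynomial in $\Omega^2$, of degree at most $2N-1$, that takes these values for $n<N$. With $q(w)=\prod_{n<N}(w-\omega_n^2)(w-\bar\omega_n^2)$, Lagrange's formula gives

$$
\boxed{\;\Gamma_N(\Omega)=\frac1{1+e^{2\pi k_N}},\qquad
k_N=-\sum_{n=0}^{N-1}(2n+1)\,\mathrm{Im}\,\frac{q(\Omega^2)}{q'(\omega_n^2)\,(\Omega^2-\omega_n^2)}.\;}
\tag{5.8}
$$

To bound the error, let $\zeta=\Omega^2/L^2\in\mathcal D$ and $\zeta_n=\omega_n^2/L^2$. Assume $N\le c_1L$ and $|k|\le c_1L$, where $k=k(\zeta)$. Hermite's remainder formula reads

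$$
k-k_N=\frac1{2\pi i}\oint_{\partial\mathcal D}\ \prod_{n<N}\frac{(\zeta-\zeta_n)(\zeta-\bar\zeta_n)}{(w-\zeta_n)(w-\bar\zeta_n)}\ \frac{k(w)\,dw}{w-\zeta}.
$$

On the contour, $|k(w)|\le CL$, and every factor in the denominator has modulus at least $\delta/2$. By Eqs. (5.5) and (5.6), every factor in the numerator of the product has modulus at most $C(|k|+N)/L$. Hence

$$
|k-k_N|\le L\Big(\frac{B_1(|k|+N)}{L}\Big)^{2N},
\tag{5.9}
$$

with a constant $B_1\ge1$ that is unaffected by decreasing $c_1$.

Take $c_1\le1/(4B_1^2)$. The right side of Eq. (5.9) is then at most $2^{1-2N}(|k|+N)\le(|k|+1)/2$. Every $t$ between $k$ and $k_N$ therefore satisfies $|t|\ge(|k|-1)/2$, and

$$
\Big|\frac d{dt}\frac1{1+e^{2\pi t}}\Big|\le2\pi e^{-2\pi|t|}\le2\pi e^{\pi}e^{-\pi|k|}.
$$

This decay absorbs the growth in Eq. (5.9), because $(|k|+N)^{2N}\le N^{2N}e^{2|k|}$. Finally, the condition $|k|\le c_1L$ holds for $|\Omega-L\Omega_c|\le cL$ if $c\le c_1$ is small enough.

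We have proved the following **error bound**. There are positive constants $B$, $c$, and $l_0$, depending only on $D$, such that for every perturbation type

$$
\boxed{\;|\Gamma(\Omega)-\Gamma_N(\Omega)|\le L\Big(\frac{BN}{L}\Big)^{2N}\quad\text{for } l\ge l_0,\ \ 1\le N\le cL,\ \ |\Omega-L\Omega_c|\le cL.\;}
\tag{5.10}
$$

This frequency range contains the whole transition from reflection to absorption. At its two ends, $|k|$ is of order $L$, so $\Gamma$ is exponentially close to $0$ and $1$. For fixed $N$, the error is $O(l^{1-2N})$. Three modes give $O(l^{-5})$, and four give $O(l^{-7})$. If $c\le1/(eB)$, the choice $N=\lfloor cL\rfloor$ gives an error at most $Le^{-2N}$, which is smaller than every power of $1/l$.

**Comparison with the two-mode formula.** The inverse function $\omega(k)$ is holomorphic and $O(L)$ for $|k|\le c_1L$, so its $j$th Taylor coefficient is $O(L^{1-j})$. Write $\omega_0=\omega_R+i\omega_I$, and set

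$$
\alpha_0=\frac{\omega_I}{\omega_R},\quad
\alpha_1=\frac{\omega_R-\mathrm{Re}\,\omega_1}{4\omega_I},\quad
\alpha_2=\frac{3\omega_I-\mathrm{Im}\,\omega_1}{6\omega_I},\quad
X=\frac{\Omega^2-\omega_R^2}{4\omega_R\omega_I}.
$$

For bounded $k$, cubic interpolation at $k=\pm i/2,\pm3i/2$ gives

$$
\frac{\Omega-\omega_R}{2\omega_I}=k+(\alpha_1+\alpha_2k)\big(k^2+\tfrac14\big)+O(L^{-3}),
$$

where $\alpha_0,\alpha_1=O(L^{-1})$ and $\alpha_2=O(L^{-2})$. Inverting this relation yields

$$
k=X-\frac{\alpha_1}4+\frac{2\alpha_1^2-\alpha_2}4X-(\alpha_0+\alpha_1)X^2
+(2\alpha_0^2+2\alpha_0\alpha_1+2\alpha_1^2-\alpha_2)X^3+O(L^{-3}).
\tag{5.11}
$$

This is the formula of Konoplya and Zhidenko in the form printed in Eq. (3.6) of Ref. [5]. Its last denominator is $12\,\mathrm{Im}[\omega_0]^3$, which appears without the cube in Refs. [1,3]. The remainder of that formula is thus established for bounded $X$. By Eq. (5.9), it agrees to this order with the case $N=2$ of Eq. (5.8).

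## 6. Conclusions

We have shown that the quasinormal frequencies of a Schwarzschild–Tangherlini black hole determine its grey-body factor exactly, through the product (4.8). The result holds at each finite multipole, for all gravitational perturbations in all dimensions $D\ge4$, including those with several potential barriers. The contribution of the branch cut is carried entirely by the modes on the other sheets. At large $l$, the first $N$ ordinary modes already give an accuracy $O(l^{1-2N})$ through Eq. (5.8). This extends the known correspondence to all orders with a proven error bound.

The two formulas have different limitations. The exact one requires modes behind the cut, few of which have been computed. The finite one uses standard data, but we have not evaluated $B$ or $l_0$, so Eq. (5.10) does not certify its accuracy at $l=2$. No numerical tests were performed here. Computing the modes on the neighboring sheets, particularly for scalar perturbations in $D\ge7$, would show how many factors of Eq. (4.8) are needed in practice.

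## References

[1] R. A. Konoplya and A. Zhidenko, *Correspondence between grey-body factors and quasinormal modes*, JCAP **09** (2024) 068 [2406.11694].

[2] B. F. Schutz and C. M. Will, Astrophys. J. Lett. **291** (1985) L33; S. Iyer and C. M. Will, Phys. Rev. D **35** (1987) 3621.

[3] H. Han and B. Gwak, *Correspondence between quasinormal modes and grey-body factors in five-dimensional black holes*, arXiv:2508.12989.

[4] H. Han and B. Gwak, *Correspondence between quasinormal modes and grey-body factors of Schwarzschild–Tangherlini black holes*, arXiv:2601.18613.

[5] H. Han and B. Gwak, *Grey-body factor from correspondence with quasinormal mode for gravitational perturbation of higher-dimensional Reissner–Nordström black hole*, arXiv:2609.23434.

[6] R. A. Konoplya, J. Matyjasek and A. Zhidenko, *An efficient higher-order WKB code for quasinormal modes and greybody factors*, arXiv:2603.12466; R. A. Konoplya and A. Zhidenko, *Grey-body factors of black holes*, arXiv:2610.24356.

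[7] D. Giataganas, A. Kehagias and A. Riotto, *Black hole greybody factors as Fermi-Dirac from quantum chaos*, arXiv:2612.26011.

[8] T. Regge, *Analytic properties of the scattering matrix*, Nuovo Cim. **8** (1958) 671; M. Zworski, *Distribution of poles for scattering on the real line*, J. Funct. Anal. **73** (1987) 277.

[9] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, *A thermal product formula*, arXiv:2304.12339; F. Denef, S. A. Hartnoll and S. Sachdev, *Black hole determinants and quasinormal modes*, arXiv:0908.2657.

[10] E. W. Leaver, *Spectral decomposition of the perturbation response of the Schwarzschild geometry*, Phys. Rev. D **34** (1986) 384.

[11] P. T. Leung, A. Maassen van den Brink, K. W. Mak and K. Young, *Unconventional gravitational excitation of a Schwarzschild black hole*, Class. Quant. Grav. **20** (2003) L217 [gr-qc/0301018]; C. Chen et al., *Complete quasinormal modes of Type-D black holes*, arXiv:2506.14635.

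[12] T. J. Christiansen, *Resonant rigidity for Schrödinger operators in even dimensions*, arXiv:1712.07636.

[13] H. Kodama and A. Ishibashi, *A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions*, Prog. Theor. Phys. **110** (2003) 701 [hep-th/0305147].

[14] A. Ishibashi and H. Kodama, *Stability of higher-dimensional Schwarzschild black holes*, Prog. Theor. Phys. **110** (2003) 901 [hep-th/0305185].

[15] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), Chapter 6.

[16] T. Ramond, *Semiclassical study of quantum scattering on the line*, Commun. Math. Phys. **177** (1996) 221.

[17] M. Hitrik and M. Zworski, *Overdamped QNM for Schwarzschild black holes*, arXiv:2406.15924.
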